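\documentclass[12pt]{iopart}
\usepackage{amssymb}

\def\endpf{\begin{flushright}$\square$\end{flushright}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\la{\lambda}
\def\ep{\epsilon}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\Cas{{\cal C}}
\def\LL{{\cal L}}
\def\NN{{\cal N}}
\def\OO{{\cal O}}
\def\VV{{\cal V}}
\def\step#1{\medskip\noindent{\it #1}}

\newtheorem{theorem}{Theorem}

\begin{document}

\title{Integrable loop coproducts for non-linear Poisson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loop coproducts with a spectral parameter are constructed for a class of
non-linear Poisson algebras that contains the classical finite $W$-algebras and
the Jacobian algebras of type ADE. No coalgebra structure is needed and the
number of maps is arbitrary. We prove that the images of the Casimir functions
define coupled, Liouville integrable many-body systems. Their Hamiltonians are
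algebraic functions of the site variables, and reduce to the rational Gaudin
Hamiltonians in the linear case. We also show that, among the Jacobian algebras
of weighted homogeneous isolated singularities, only those of type ADE admit
coupled systems of this kind.
\end{abstract}

\section{Introduction}

Most algebraic constructions of integrable systems obtain commuting Hamiltonians
from the Casimir functions of an auxiliary Poisson algebra. In the Lax formalism
this algebra is the Lie--Poisson algebra of $gl(N)$, and Babelon and Viallet
\cite{BV} characterized the involution of the spectral invariants by means of an
$r$-matrix. Musso \cite{M1,M2} (see also \cite{M3}) extended the sufficiency part
of their result to any Poisson algebra $A$, with generators
$\vec y=(y^1,\dots,y^M)$, brackets $\{y^\al,y^\be\}=F^{\al\be}(\vec y)$ and
Casimirs $\Cas_1,\dots,\Cas_r$. He calls {\it loop coproducts} a set of algebra
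morphisms $\Delta^{(k)}_\la$, $k=1,\dots,m$, from $A$ to a Poisson algebra $B$
such that
\begin{eqnarray}
&& \fl \{\Delta^{(i)}_\la(y^\al),\Delta^{(k)}_\mu(y^\be)\}
=f^\be_\ga\,F^{\al\ga}(\Delta^{(i)}_\la(\vec y)), \qquad k>i, \label{p1}\\
&& \fl \{\Delta^{(k)}_\la(y^\al),\Delta^{(k)}_\mu(y^\be)\}
=g^\be_\ga\,F^{\al\ga}(\Delta^{(k)}_\la(\vec y))
+h^\al_\ga\,F^{\ga\be}(\Delta^{(k)}_\mu(\vec y)), \label{p2}
\end{eqnarray}
where $f,g,h$ may depend on $i,k,\la,\mu$ and on the dynamical variables. The
main theorem of \cite{M2} says that these relations imply
\begin{equation}
\fl \{\Delta^{(i)}_\la(\Cas_j),\Delta^{(k)}_\mu(y^\be)\}=0\quad (k>i),\qquad
\{\Delta^{(i)}_\la(\Cas_j),\Delta^{(k)}_\mu(\Cas_l)\}=0. \label{inv}
\end{equation}
It does not provide the maps, and it does not say whether the commuting functions
suffice for integrability. The examples in \cite{M1,M2,ES} either have a linear
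$A$ or start from a given coproduct, as in the coalgebra method \cite{BR} (see
\cite{CHL,GLG} for recent developments of that method). The construction of loop
coproducts, and of integrable systems from them, for non-linear $A$ was posed as
an open problem in \cite{M2}. We are not aware of a later solution.

In this paper we solve the problem for a class of graded Poisson algebras. We
construct the maps for every $m$ and strengthen (\ref{inv}) to Liouville
integrability. The idea is to join $N$ points of the Poisson manifold of $A$ by a
polynomial curve. The curves on which the Casimirs take prescribed values then
sweep out a Lagrangian submanifold of the product of $N$ symplectic leaves.

Several ingredients have precedents. Polynomial curves in weighted homogeneous
surfaces occur as twistor lines \cite{Hit}. Sections of twisted symplectic
fibrations give Gaiotto's Lagrangian subvarieties of Higgs moduli spaces
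\cite{GR,Li}. Prescribing some coefficients of an equation and using the others
as Hamiltonians is the St\"ackel-type mechanism of \cite{Van,ER}. The systems of
Vanhaecke \cite{Van} are the closest to ours, and they underlie the simplest
family of examples in section \ref{cases}. The main new point is the control of
the deformations of the curves for a general $A$, which gives both the existence
of the maps and the completeness of the integrals.

\section{Non-linear loop coproducts} \label{mainsec}

Let $A=\CC[y^1,\dots,y^M]$ be the algebra of polynomials on $P=\CC^M$. We suppose
that $F$ has generic rank $2d=M-r>0$, and we make the following assumptions.
\begin{itemize}
\item[(H1)] There are integer weights $w_\al\geq\ell\geq1$ such that, for the
action $(t\cdot\vec y)^\al=t^{w_\al}y^\al$, the polynomial $F^{\al\be}$ is
homogeneous of degree $w_\al+w_\be-\ell$. The Casimirs $\Cas_j$ are homogeneous
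polynomials of positive degree.
\item[(H2)] The set $P^\circ$ of regular points, where $F$ has rank $2d$ and the
$d\Cas_j$ are independent, has a complement of codimension at least two.
\item[(H3)] The ideal $(\Cas_1,\dots,\Cas_r)$ defines a reduced normal variety
$\NN$ of dimension $2d$ with rational singularities.
\end{itemize}
We write $\vec y_1,\dots,\vec y_N$ for the coordinates of the $N$ factors, or
{\it sites}, of the product Poisson manifold $P^N$. Recall that an algebraic map
of smooth varieties is \'etale if its differential is everywhere invertible.

\begin{theorem} \label{main}
Assume (H1)--(H3). Take $m\geq1$ and integers $n_1,\dots,n_m>d(d-1)/2$, and put
$N=\ell(n_1+\dots+n_m)$. There is a smooth irreducible affine Poisson variety $U$
with an \'etale Poisson map $U\to P^N\times\CC^z$, where the coordinates of
$\CC^z$ are central parameters, and there are algebra morphisms
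$$
\Delta^{(k)}_\la:A\to B[\la],\qquad B=\CC[U],\qquad
\deg_\la\Delta^{(k)}_\la(y^\al)=n_kw_\al,
$$
for $k=1,\dots,m$, with the following properties.
\begin{enumerate}
\item Each site $\vec y_a$ is, up to a constant weighted rescaling, the value of
one of the $\Delta^{(k)}_\la(\vec y)$ at a fixed $\la$.
\item Equations (\ref{p1}) and (\ref{p2}) hold with $f,g,h$ in $B[\la,\mu]$.
\item The coefficients of the $\Delta^{(k)}_\la(\Cas_j)$ are in involution, and
at every point of $U$ their Hamiltonian vector fields span a space $D$ of
dimension $Nd$. They are thus Liouville integrable on every symplectic leaf of
$U$.
\item If $\ell n_k\geq2$ for all $k$, the projection of $D$ to each site has
dimension greater than $d$. In particular, the invariant manifolds are not
locally products of one-site manifolds.
\item For $k<m$, the leading coefficients of the $\Delta^{(k)}_\la(y^\al)$ define
an injective Poisson morphism $A\to B$, whose image commutes with
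$\Delta^{(i)}_\la(\Cas_j)$ for all $i\leq k$.
\end{enumerate}
\end{theorem}

\noindent {\bf Proof:}

\noindent In the first four steps we work with a single integer $n\geq1$, and we
set $s=\ell n$.

\step{Step 1: the vector bundle of a loop.}
Let $\LL$ be the vector space of {\it loops} $y(\la)$, that is, of $M$-tuples of
polynomials with $\deg y^\al\leq nw_\al$. Let $\sigma^\al$ be the coefficient of
$\la^{nw_\al}$ in $y^\al$. We also regard $y^\al$ as a binary form of degree
$nw_\al$ in $\xi\in\CC^2$, so that
$$
y(1,\la)=y(\la),\qquad y(0,1)=\sigma,\qquad y(t\xi)=t^n\cdot y(\xi).
$$
In this way $GL(2)$ acts on $\LL$. A loop is {\it regular} if
$y(\xi)\in P^\circ$ for all $\xi\neq0$. Evaluation at $\xi\neq0$ is a linear
surjection $\LL\to P$. By (H2), the condition $y(\xi)\notin P^\circ$ therefore
has codimension at least two for each $[\xi]\in\PP^1$, and the regular loops form
a dense open set.

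On $P^\circ$ the tangent spaces of the symplectic leaves form the bundle
$\VV={\rm im}\,F=\bigcap_j\ker d\Cas_j$. By (H1) its symplectic form satisfies
\begin{equation}
\omega_{t\cdot x}(t\cdot u,t\cdot u')=t^\ell\,\omega_x(u,u'). \label{weight}
\end{equation}
For a regular loop $y$, let $V\subset\bigoplus_\al\OO(nw_\al)$ be the common
kernel of the $d\Cas_j(y)$. It is a vector bundle of rank $2d$ on $\PP^1$, and the
sections of $V(-c)$ form the space
$$
E_c=\{\delta(\la)\ :\ \deg\delta^\al\leq nw_\al-c,\quad
d\Cas_j(y(\la))\,\delta(\la)=0\ \mbox{ for all } j\}.
$$
By (\ref{weight}), $\omega$ gives a non-degenerate pairing
$V\otimes V\to\OO(s)$. Hence the splitting $V=\bigoplus_i\OO(v_i)$, with
$v_1\geq\dots\geq v_{2d}$, satisfies
\begin{equation}
v_i+v_{2d+1-i}=s. \label{sym}
\end{equation}
By semicontinuity of $\dim E_c$, there is a generic splitting type. The regular
loops of this type form a dense, open, $GL(2)$-invariant set $\LL'$, over which
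the spaces $E_c$ form vector bundles.

\step{Step 2: the generic splitting type.}
We claim that on $\LL'$, for $1\leq q<2d$,
\begin{equation}
v_{2d-q}-v_{2d-q+1}\geq2\quad\Longrightarrow\quad
v_{2d-q+1}+\dots+v_{2d}\geq n. \label{gap}
\end{equation}
The first half of the argument adapts the proof of the Grauert--M\"ulich theorem
\cite{OSS}. Assume the inequality on the left and put $c=v_{2d-q}$. Let
$V'\subset V$ be the sum of the first $2d-q$ summands. Its fibre $V'_0\subset\CC^M$
at $\la=0$ is the set of values $\delta(0)$ with $\delta\in E_c$. Because of the
gap, it is also the set of values $\delta(0)$ with $\delta\in E_{c-1}$.

Let $\delta$ be a local section of the bundle $E_c$ over $\LL'$, and let
$\partial_u\delta$ be its derivative in the direction $u\in\LL$. Differentiating
$d\Cas_j(y)\delta=0$ we get
\begin{equation}
d\Cas_j(y)\,\partial_u\delta+d^2\Cas_j(y)(u,\delta)=0, \label{der}
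\end{equation}
where $d^2\Cas_j$ is the Hessian. If $u(0)=0$, then $u=\la u'$ with $u'\in\LL$.
Equation (\ref{der}) for $u$ and for $u'$ shows that
$\partial_u\delta-\la\,\partial_{u'}\delta\in E_{c-1}$, whence
$(\partial_u\delta)(0)\in V'_0$. So $V'_0$ is locally constant along the fibres of
the map $\LL'\to P$, $y\mapsto y(0)$. These fibres are connected, being Zariski
open in affine spaces, and the map has local algebraic sections. Therefore
$V'_0=\VV'_{y(0)}$ for an algebraic subbundle $\VV'\subset\VV$, defined on the open
image $P'\subset P^\circ$ of that map.

By $GL(2)$-invariance, every $y\in\LL'$ takes all its values $y(\xi)$, $\xi\neq0$,
in $P'$, and the fibre of $V'$ at $\xi$ is $\VV'_{y(\xi)}$. Using the scalar
matrices we see that $P'$ and $\VV'$ are $\CC^*$-invariant. The complement of $P'$
contains no hypersurface. Indeed, such a hypersurface would be defined by a
homogeneous polynomial of positive degree, and so it would meet every loop. Hence
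the line bundles on $P'$ are trivial and the invertible functions on $P'$ are
constant. The line bundle $\Lambda^q(\VV/\VV')^*\subset\Lambda^q\VV^*$ thus has a
nowhere vanishing section $\eta$, unique up to a constant. By uniqueness $\eta$ is
homogeneous, of some weight $\tau\in\mathbb{Z}$ in the sense of (\ref{weight}).
Along a loop it gives an isomorphism $\Lambda^q(V/V')\simeq\OO(n\tau)$, so that
$$
v_{2d-q+1}+\dots+v_{2d}=n\tau .
$$

It remains to prove that $\tau>0$. The kernel of the $d\Cas_j$ is a vector bundle
wherever they are independent, and $\eta$ extends to this set by Hartogs' theorem.
By (H3) the set meets $\NN$ in its smooth locus $\NN_{\rm reg}$, along which the
$\Cas_j$ are transverse coordinates. The lowest non-zero term of the expansion of
$\eta$ along $\NN_{\rm reg}$ has the form $\sum_J\Cas^J\eta_J$. Here the $\Cas^J$ are
the monomials of some fixed order in the Casimirs, and the $\eta_J$ are regular
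$q$-forms on $\NN_{\rm reg}$. Any non-zero $\eta_J$ is homogeneous of weight
$\tau'=\tau-\deg\Cas^J\leq\tau$.

We now use the following result \cite[theorem 1.11]{KS}. Holomorphic forms on the
smooth loci of spaces with rational singularities can be pulled back along
arbitrary morphisms of such spaces. This pull-back is compatible with composition,
and agrees with the usual one wherever the latter is defined. Pull $\eta_J$ back by
the morphism $\CC\times\NN_{\rm reg}\to\NN$, $(t,x)\mapsto t\cdot x$. The restriction
of the resulting holomorphic form to $\{t\}\times\NN_{\rm reg}$ is $t^{\tau'}\eta_J$
for $t\neq0$. For $t=0$ it vanishes, since the map then factors through a point.
Hence $\tau'>0$, and (\ref{gap}) is proved. (For a symplectic form this positivity
is known from \cite{Nam}.)

Next we deduce that, if $n>d(d-1)/2$,
\begin{equation}
0\leq v_i\leq s,\qquad i=1,\dots,2d. \label{range}
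\end{equation}
By (\ref{sym}) it is enough to show that $v_{2d}\geq0$. If there is a gap as in
(\ref{gap}), take the smallest such $q$. Then $q\leq d$ by (\ref{sym}), and
$n\leq qv_{2d}+q(q-1)/2$, so that $v_{2d}>0$. If there is no gap, then
$s-2v_{2d}=v_1-v_{2d}\leq2d-1$. Moreover $s\geq d(d-1)/2+1\geq2d-2$, because
$(d-2)(d-3)\geq0$. This gives $2v_{2d}\geq-1$, hence $v_{2d}\geq0$. The bound on $n$
will not be used again, except through (\ref{range}).

By (\ref{sym}) and (\ref{range}), $V$ is generated by its sections, no non-zero
section vanishes at $s+1$ points, and
\begin{equation}
\dim E_0=d(s+2),\qquad \dim E_1=ds. \label{dims}
\end{equation}
Furthermore
\begin{equation}
v_{d+1}\geq1\qquad\mbox{if } s\geq2. \label{coupled}
\end{equation}
Otherwise we would have $v_d=s$ and $v_{d+1}=\dots=v_{2d}=0$, in contradiction
with (\ref{gap}).

\step{Step 3: the Poisson bracket on loops.}
We define two kinds of {\it blocks}. A block of type I has $\nu=s$ sites, and a
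block of type II has $\nu=s+1$ sites. Choose any distinct numbers
$\ep_1,\dots,\ep_\nu$ and put
\begin{equation}
p(\la)=\prod_{a=1}^\nu(\la-\ep_a),\qquad \kappa_a^\ell=p'(\ep_a),\qquad
\vec y_a=\kappa_a^{-1}\cdot y(\ep_a). \label{sites}
\end{equation}
Let ${\rm ev}:\LL\to P^{s+1}$ be the linear map $(\vec y_1,\dots,\vec y_s,\sigma)$
in type I and $(\vec y_1,\dots,\vec y_{s+1})$ in type II. It is surjective because
$nw_\al\geq s$. Its kernel $K$ consists of the loops vanishing at $s+1$ given points
of $\PP^1$, so that $K\cap E_0=0$ on $\LL'$.

We call {\it Hamiltonians} the coefficients of the polynomials $\Cas_j(y(\la))$.
The common kernel of their differentials is $E_0$. Hence we can select
$\rho=\dim K$ of them, $H_1,\dots,H_\rho$, whose differentials at some point of
$\LL'$ restrict to a basis of $K^*$. The polynomial map
\begin{equation}
\Phi=({\rm ev},H_1,\dots,H_\rho):\LL\to P^{s+1}\times\CC^\rho \label{Phi}
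\end{equation}
is then \'etale on a non-empty affine open subset of $\LL'$. This subset is the
phase space of the block. We give it the bracket for which the $\vec y_a$ are
commuting copies of the generators of $A$, while the other components of $\Phi$
are central. These central {\it parameters} are $H_1,\dots,H_\rho$, together with
$\sigma$ in type I. The bracket is regular since the Jacobian of $\Phi$ is
invertible.

\step{Step 4: integrability of a block.}
The tangent space $T$ to a symplectic leaf consists of the $\delta\in\LL$ that
annihilate the parameters and satisfy $\delta\vec y_a\in\VV$ for all $a$. It has
dimension $2d\nu$ and symplectic form
$\Omega(\delta,\delta')=\sum_a\omega(\delta\vec y_a,\delta'\vec y_a)$. The vector
fields of the Hamiltonians span the symplectic orthogonal $(T\cap E_0)^\perp$.

For $\delta,\delta'\in E_0$, the function
$\psi(\la)=\omega_{y(\la)}(\delta(\la),\delta'(\la))$ is a polynomial of degree at
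most $s$, and its coefficient of $\la^s$ is
$\omega_\sigma(\delta\sigma,\delta'\sigma)$. If $\delta,\delta'\in E_1$, its degree
is at most $s-2$. From (\ref{weight}) and (\ref{sites}),
\begin{equation}
\sum_a\omega(\delta\vec y_a,\delta'\vec y_a)=\sum_a\frac{\psi(\ep_a)}{p'(\ep_a)}
=-\mathop{\rm Res}_{\la=\infty}\frac{\psi(\la)\,d\la}{p(\la)}. \label{res}
\end{equation}

In type I we have $T\cap E_0=E_1$ and $\deg p=s$, so the residue vanishes on $E_1$.
By (\ref{dims}), $E_1$ is Lagrangian in $T$.

In type II we have $E_0\subset T$ and $\deg p=s+1$, so that (\ref{res}) becomes
\begin{equation}
\Omega(\delta,\delta')=\omega_\sigma(\delta\sigma,\delta'\sigma),\qquad
\delta,\delta'\in E_0. \label{total}
\end{equation}
Thus $E_1\subset E_0^\perp$, and equality follows from (\ref{dims}).

In both types, then, the vector fields of the Hamiltonians span $E_1$. Since
$E_1\subset E_0$, the Hamiltonians are in involution. Since $\delta\sigma=0$ on
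$E_1$, they commute with $\sigma$.

In type II, moreover, $\sigma$ is a Poisson map to $P$. To see this, take $G\in A$
and let $X$ be the Hamiltonian vector field of $G(\sigma)$, with the convention
$\Omega(X,\cdot)=d(G(\sigma))$. It annihilates the Hamiltonians, so $X\in E_0$. Then
(\ref{total}) gives $\omega_\sigma(X\sigma,\delta\sigma)=dG(\delta\sigma)$ for all
$\delta\in E_0$. As $V$ is generated by its sections, $\delta\sigma$ ranges over the
whole of $\VV_\sigma$. Hence $X\sigma$ is the Hamiltonian vector field of $G$ on
$P$.

\step{Step 5: several maps.}
Take blocks $U_1,\dots,U_m$ of degrees $n_1,\dots,n_m$, the last of type I and the
others of type II. Consider the $m$-tuples of loops $(y^{(1)},\dots,y^{(m)})$ such
that, for $k<m$, the leading coefficient $\sigma^{(k)}$ equals the first site of
block $k+1$. They form a vector space that projects onto each of the $m$ spaces of
loops. Let $U$ be its non-empty affine open subset defined by $y^{(k)}\in U_k$ for
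all $k$, and set
$$
\Delta^{(k)}_\la(G)=G(y^{(k)}(\la)),\qquad G\in A.
$$
There remain $N$ sites that have not been identified with some $\sigma^{(k)}$.
Inverting the maps (\ref{Phi}) locally, one after the other, we see that these
sites and the parameters of the blocks give an \'etale map $U\to P^N\times\CC^z$.
This defines the bracket on $U$, and (i) holds by construction.

The submersions $U\to U_k$ are Poisson, by induction on $k$. Indeed,
$\sigma^{(k-1)}$ has the brackets of $A$ by step 4. It commutes with the other sites
of block $k$, because locally it depends only on the sites and parameters of the
earlier blocks.

For $k>i$, the loop $y^{(k)}$ is locally a function of $\sigma^{(i)}$, of the
remaining sites of the later blocks, and of parameters. All of these commute with
the Hamiltonians of block $i$. Together with step 4, this proves (\ref{inv}) and (v).

The vector fields of the Hamiltonians of block $k$ project onto the space $E_1$ of
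$U_k$, which has dimension $d\ell n_k$. Those of the earlier blocks project to zero
on $U_k$. Hence $\dim D\geq\sum_kd\ell n_k=Nd$. Equality holds because $D$ is
isotropic in a leaf of dimension $2Nd$, and (iii) follows. The values at $\ep_a$ of
the elements of $E_1$ fill a space whose dimension is the number of $v_i\geq1$, so
(iv) follows from (\ref{coupled}).

\step{Step 6: the relations (\ref{p1}) and (\ref{p2}).}
We prove a converse of Musso's theorem, which is the non-linear counterpart of the
argument of \cite{BV}: {\it if the maps $\Delta^{(k)}_\la(\vec y)$ send the affine
variety $U\times\CC$ into $P^\circ$, then (\ref{inv}) implies (\ref{p1}) and
(\ref{p2}) with coefficients in $B[\la,\mu]$.}

The matrix $F_k(\la)=F(\Delta^{(k)}_\la(\vec y))$ has constant rank on an affine
variety, so its kernel and image are direct summands of $B[\la]^M$. Hence there is a
matrix $F_k^+(\la)$ over $B[\la]$ with $F_kF_k^+F_k=F_k$. Put $R_k=1-F_kF_k^+$. The
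rows of $R_k$ annihilate $\VV$, so at each point they are combinations of the
$d\Cas_j$. Let
$\Gamma^{\al\be}=\{\Delta^{(i)}_\la(y^\al),\Delta^{(k)}_\mu(y^\be)\}$.

For $k>i$, equation (\ref{inv}) gives $R_i(\la)\Gamma=0$. Thus
$\Gamma=F_i(\la)\,[F_i^+(\la)\Gamma]$, which is (\ref{p1}). For $k=i$ it gives
$R_k(\la)\,\Gamma\,R_k(\mu)^T=0$. Since $F$ is skew-symmetric, we obtain
$$
\Gamma=F_k(\la)\left[F_k^+(\la)\,\Gamma\right]
-\left[R_k(\la)\,\Gamma\,F_k^+(\mu)^T\right]F_k(\mu),
$$
which is (\ref{p2}). This proves (ii) and the theorem.
\endpf

For $m=1$ and $\ell=1$ the loop coproduct takes the form
\begin{equation}
\frac{\Delta_\la(y^\al)}{p(\la)^{w_\al}}=\sigma^\al+\sum_{a=1}^N\left(
\frac{y_a^\al}{(\la-\ep_a)^{w_\al}}
+\sum_{j=1}^{w_\al-1}\frac{u^\al_{a,j}}{(\la-\ep_a)^j}\right). \label{gaudin}
\end{equation}
The $u^\al_{a,j}$ are algebraic functions of the sites, determined by prescribing the
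values of $H_1,\dots,H_\rho$. We will refer to the systems with $m=1$ as
{\it non-linear Gaudin models}.

\section{Particular cases} \label{cases}

Let us begin with the classical finite $W$-algebras. Let $\mathfrak g$ be a simple
Lie algebra with adjoint group $\mathsf G$, and let $(\mathsf e,\mathsf h,\mathsf f)$
be an $sl(2)$-triple with $\mathsf e$ not principal (we allow $\mathsf e=0$). Then
$A$ is the algebra of polynomials on the Slodowy slice
$P=\mathsf e+\ker{\rm ad}\,\mathsf f$. We recall the following facts \cite{Slo,GG}.
The symplectic leaves are the components of the intersections of $P$ with the adjoint
orbits, and the $\Cas_j$ are the restrictions of the basic invariants of
$\mathfrak g$. The action $t\cdot x=t^{2-{\rm ad}\,\mathsf h}x$ satisfies (H1) with
$\ell=2$. If $\mathsf e$ is even, all weights can be halved and we take $\ell=1$.
Finally, the action map $\mathsf G\times P\to\mathfrak g$ is smooth.

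The differentials of the basic invariants are independent at the regular elements of
$\mathfrak g$, whose complement has codimension three. Their common zero scheme is
reduced and normal, with rational singularities \cite{Kos,Hes}. Through the smooth
action map these properties give (H2) and (H3). For these algebras the bound on the
degrees can be dropped.

\begin{theorem} \label{W}
For the $W$-algebras above, theorem \ref{main} holds for all $n_1,\dots,n_m\geq1$. In
particular, a non-linear Gaudin model exists for every even $N$, and for every $N$ if
$\mathsf e$ is even.
\end{theorem}

\noindent {\bf Proof:}

\noindent We must establish (\ref{range}) for every $n$. By semicontinuity and
(\ref{sym}), it is enough to find one regular loop with all $v_i\geq0$. We use the
simultaneous resolution \cite{Slo}. This is the smooth variety $\tilde P$ of pairs
$(x,\mathfrak b)$, where $x\in P$ and $\mathfrak b$ is a Borel subalgebra containing
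$x$. It has a projective map $\pi:\tilde P\to P$ and a smooth map $\theta$ to the
Cartan subalgebra, both $\CC^*$-equivariant. Over $P^\circ$, $d\pi$ identifies
$\ker d\theta$ with $\VV$.

The set $Z=\pi^{-1}(P\setminus P^\circ)$ has codimension at least two. By smoothness
of the action map, it suffices to check this for the non-regular elements of a fixed
$\mathfrak b$. They lie over the root hyperplanes, and each fibre of $\mathfrak b$
over the Cartan subalgebra is an affine space containing regular elements.

Every point of $\tilde P$ has a limit as $t\to0$, because $\pi$ is proper. The
Bia{\l}ynicki-Birula decomposition \cite{BB} therefore has an open stratum. At a fixed
point $x_0$ of this stratum, all the weights $\tau_i$ of the tangent space are
non-negative. Consider the bundle
$$
Y=\left(\tilde P\times(\CC^2\setminus0)\right)/\CC^*\longrightarrow\PP^1,\qquad
(x,\xi)\sim(t^n\cdot x,t\xi).
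$$
The point $x_0$ defines a section with normal bundle $\bigoplus_i\OO(n\tau_i)$, which
is thus a free rational curve. A general deformation of a free rational curve avoids
any given closed set of codimension at least two \cite[proposition II.3.7]{Kol}. Hence
a general deformation of this section avoids the subset of $Y$ defined by $Z$. On the
original section the bundle induced by $\ker d\theta$ has only summands of
non-negative degree, and this is an open condition. Applying $\pi$ to a general
deformation, we obtain the required loop.
\endpf

For $\mathsf e=0$ we have the Lie--Poisson algebra of $\mathfrak g$, with
$w_\al=\ell=1$ and $\rho=0$. Then (\ref{gaudin}) is the Lax matrix of the rational
Gaudin model in the external field $\sigma$, and the morphisms in (v) are the primitive
coproducts $\sum_ay_a^\al$. A chain of blocks of type II with $n_k=1$ gives, up to
scalar factors, the two-pole loop coproducts of \cite[section 6]{M1}.

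A second class is given by the Jacobian algebras on $\CC^3$,
$$
\{y^1,y^2\}=\partial_3\varphi,\qquad\{y^2,y^3\}=\partial_1\varphi,\qquad
\{y^3,y^1\}=\partial_2\varphi .
$$
We assume that the Casimir $\varphi$ is weighted homogeneous, with positive weights and
an isolated critical point at the origin. Here $d=1$, $P^\circ=\CC^3\setminus0$ and
$\ell=w_1+w_2+w_3-\deg\varphi$. One has $\ell>0$ exactly when the singularity is of type
ADE \cite{Sai}. The normal forms, in coordinates $(x,y,z)$, are
\begin{center}
\begin{tabular}{lll}
type & $\varphi$ & weights\\ \hline
$A_{b-1}$ & $xy+z^b$ & $(1,b-1,1)$\\
$D_b$ & $x^2+y^2z+z^{b-1}$ & $(b-1,b-2,2)$\\
$E_6$ & $x^2+y^3+z^4$ & $(6,4,3)$\\
$E_7$ & $x^2+y^3+yz^3$ & $(9,6,4)$\\
$E_8$ & $x^2+y^3+z^5$ & $(15,10,6)$
\end{tabular}
\end{center}
In each case $\ell=1$ and $\NN$ is a rational double point. So theorem \ref{main} gives
a non-linear Gaudin model for every $N$, which is coupled in the sense of (iv) for
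$N\geq2$.

In type $A$ the construction is explicit and polynomial. Write the algebra as
$$
\{J_0,J_\pm\}=\pm J_\pm,\qquad\{J_+,J_-\}=bJ_0^{b-1},\qquad\varphi=J_+J_-+J_0^b,
$$
and define
\begin{eqnarray*}
&& \fl J_+(\la)=p(\la)\left(1+\sum_a\frac{J_{+,a}}{\la-\ep_a}\right),\qquad
J_0(\la)=p(\la)\sum_a\frac{J_{0,a}}{\la-\ep_a},\\
&& \fl I(\la)=p(\la)\sum_a\frac{p'(\ep_a)^{b-2}J_{-,a}}{\la-\ep_a}.
\end{eqnarray*}
Euclidean division by the monic polynomial $p(\la)J_+(\la)$ gives
$$
J_+(\la)I(\la)+J_0(\la)^b=S(\la)\,p(\la)J_+(\la)+Q(\la),\qquad\deg Q<2N.
$$
With $J_-(\la)=I(\la)-S(\la)p(\la)$ we obtain a loop satisfying (\ref{sites}), and
$\Delta_\la(\varphi)=Q(\la)$.

This loop corresponds to $\sigma=(1,0,0)$ and $H_1=\dots=H_\rho=0$, where the $H_i$ are
the coefficients of $\la^{2N},\dots,\la^{bN-1}$ in $\Delta_\la(\varphi)$. The space $K$
consists of the variations $\delta J_-=pu$ with $\deg u<(b-2)N$, for which
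$\delta\varphi=pJ_+u$. So $\Phi$ is \'etale at this loop and $K\cap E_0=0$. The loop is
regular whenever $J_+(\la)$ and $J_0(\la)$ have no common zero. In that case
$K\cap E_0=0$ means $v_1\leq s$, which is (\ref{range}). Steps 4 and 6 therefore apply,
and the coefficients of $Q$ form a polynomial integrable system in $A^{\otimes N}$.

For example, $b=3$, $N=2$ and $\ep_1=-\ep_2=1/2$ give the commuting pair
\begin{eqnarray*}
&& \fl H=J_{-,1}-J_{-,2}+(J_{0,1}+J_{0,2})^3,\\
&& \fl H'=\frac12(J_{-,1}+J_{-,2})+(J_{+,1}+J_{+,2})(J_{-,1}-J_{-,2})
+\frac32(J_{0,1}+J_{0,2})^2(J_{0,1}-J_{0,2}).
\end{eqnarray*}
Since $Q\equiv J_0^b$ modulo $J_+$, the type $A$ models are a spin chain form of
Vanhaecke's construction \cite{Van}. This reduction uses the linearity of $\varphi$ in
$J_-$, which has no counterpart in the normal forms of types $D$ and $E$.

Finally, we show that the restriction to ADE cannot be removed, whatever the degrees of
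the loops.

\begin{theorem} \label{sharp}
Let $A$ be a Jacobian algebra as above with $\ell\leq0$, and let $N\geq2$. Let $y(\la)$
be polynomial in $\la$, with coefficients holomorphic on a connected open subset of
$P^N$, and with $y(\ep_a)=\kappa_a\cdot\vec y_a$ for some constants $\ep_a$ and
$\kappa_a\neq0$. If the coefficients of $Q(\la)=\varphi(y(\la))$ form a Liouville
integrable system, then its generic invariant manifolds are locally products of $N$
curves, one in each site.
\end{theorem}

\noindent {\bf Proof:}

\noindent We restrict to the dense open set where all $y_a^\al$ and $\varphi(\vec y_a)$
are non-zero, and where $(y^1)^{w_2}/(y^2)^{w_1}$ takes different values at the first two
sites. Let $\Lambda$ be a connected Lagrangian invariant manifold in this set. On
$\Lambda$, $Q$ is a fixed non-zero polynomial. For $\zeta\in\PP^1$ put
$$
o_\zeta=\min_\al\ \frac{{\rm ord}_\zeta\,y^\al(\la)}{w_\al},\qquad
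{\rm ord}_\infty=-\deg .
$$
Then $o_\zeta=0$ unless $\zeta=\infty$ or $Q(\zeta)=0$. At these finitely many points the
orders of the $y^\al$ are constant on a dense open subset of $\Lambda$. On that subset,
every tangent vector $\delta$ to $\Lambda$ satisfies
${\rm ord}_\zeta\,\delta y^\al\geq w_\al o_\zeta$ for all $\zeta$.

For two tangent vectors, $\delta y(\la)$ and $\delta'y(\la)$ are annihilated by
$d\varphi$. Hence $\delta y\times\delta'y=\psi(\la)\nabla\varphi(y(\la))$, where $\psi$ is
a rational function equal, up to a fixed sign, to $\omega(\delta y,\delta'y)$. The
coefficients of order $w_\al o_\zeta$ of the $y^\al$ at $\zeta$ form a non-zero point of
$\CC^3$, which is not critical for $\varphi$. So some $\partial_\ga\varphi(y(\la))$ has
order exactly $(\deg\varphi-w_\ga)o_\zeta$. The $\ga$-component of the vector product then
gives
\begin{equation}
{\rm ord}_\zeta\,\psi\geq\ell\,o_\zeta\qquad\mbox{for all }\zeta\in\PP^1. \label{ord}
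\end{equation}

If $\ell=0$, then $\psi$ has no poles and is constant. By (\ref{weight}) the isotropy of
$\Lambda$ reads $N\psi=0$, so that $\psi=0$.

Let $\ell<0$, and suppose that $\psi\neq0$. Summing (\ref{ord}) over $\zeta$ we get
$\sum_\zeta o_\zeta\geq0$. On the other hand
$0=\sum_\zeta{\rm ord}_\zeta\,y^\al\geq w_\al\sum_\zeta o_\zeta$. Hence
${\rm ord}_\zeta\,y^\al=w_\al o_\zeta$ for all $\al$ and $\zeta$. Then
$y^1(\la)^{w_2}/y^2(\la)^{w_1}$ is independent of $\la$, which we excluded.

In both cases $\psi=0$. Taking $\la=\ep_a$, we see that the symplectic form of each site
vanishes on $\Lambda$. The projection of $\Lambda$ to each site thus has rank at most
one. Since $\dim\Lambda=N$, all these ranks equal one, and $\Lambda$ is locally the
product of its projections.
\endpf

\section{Discussion and perspectives}

Two extensions of the $r$-matrix formalism were proposed in \cite{M2}: the use of several
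maps, and the use of a non-linear algebra $A$. Theorem \ref{main} realizes both at once,
and adds completeness to involutivity. Existence alone would say little, since every
Poisson morphism is a loop coproduct. The content lies in properties (iii) and (iv), and
theorem \ref{sharp} shows that together they impose a real restriction on $A$. Property
(v) provides the total generators that the coalgebra method takes from a coproduct,
although we do not claim any form of coassociativity.

The results concern complex Liouville integrability on a Zariski open set. The
Hamiltonians are polynomial in the coefficients of the loops, but in general we only know
them to be algebraic in the site variables. For non-linear $A$ they also depend on the
choice and on the values of $H_1,\dots,H_\rho$. We do not claim that the flows linearize
on abelian varieties. The following questions remain open:
\begin{enumerate}
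\item whether the bound $n>d(d-1)/2$ can be removed for all algebras satisfying
(H1)--(H3), as it can for $W$-algebras;
\item for which non-linear algebras, besides those of type $A_{b-1}$, the Hamiltonians can
be chosen polynomial in the sites;
\item whether the polynomial models can be quantized in tensor powers of the corresponding
non-linear associative algebras.
\end{enumerate}

\end{document}
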